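# Exact Fulde-Ferrell pairing momentum of an interacting Fermi gas with Rashba spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a three-dimensional Fermi gas with Rashba spin-orbit coupling $\lambda$ and an in-plane Zeeman field, without a mean-field approximation or an ansatz for the order parameter. For superstable finite-range interactions of any strength and at any temperature, we prove that the field induces a nonzero population imbalance $\delta n$. We also prove that the momentum of any pair condensate differs from $2m\lambda\,\delta n/n$ by at most a finite constant times the square root of the normal density. At every nonzero field, a pair-condensed ground state with no normal component is therefore a single-plane-wave Fulde-Ferrell superfluid with $q=2m\lambda\,\delta n/n$. Within two-fluid theory, we extend the conclusion $q\neq0$ to arbitrarily weak fields at low nonzero temperatures.

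## I. INTRODUCTION

In a Fulde-Ferrell (FF) superfluid [1], Cooper pairs condense into a plane wave of nonzero momentum $\mathbf q$. Its competitors are the Bardeen-Cooper-Schrieffer (BCS) state, with $\mathbf q=0$, and the Larkin-Ovchinnikov (LO) states [2], with several pairing momenta. Which of them occurs is usually decided by comparing mean-field energies. This is unreliable near a Feshbach resonance, where the energy differences are small and pair fluctuations are strong. In this work, we show that for a Rashba spin-orbit coupled gas the question can be decided by exact inequalities.

Finite-momentum pairing due to Rashba coupling and an in-plane field was studied in superconductors by Barzykin and Gor'kov [3] and by Agterberg and Kaur [4], and in cold atoms by Zheng and co-workers [5]. Hu and Liu [6] found numerically, within mean-field theory, that the FF state lies below the BCS state at every nonzero field. Dong, Jiang and Pu reached the same conclusion for isotropic coupling [7]. The evidence beyond mean field comes from the Thouless criterion [8], the two-body problem [9,10] and an integrable reduced pairing model [11]. On the other hand, $T$-matrix calculations without spin-orbit coupling find that fluctuations destabilize the mean-field FF states, both in the continuum and on a lattice [12,13]. The fate of the prediction of Ref. [6] in the full many-body problem is thus not obvious.

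Our main result is the following. Consider any equilibrium state of density $n>0$, with Rashba coupling $\lambda>0$ in the $x$-$z$ plane and a Zeeman field $h>0$ along $z$. Then $\delta n=n_\downarrow-n_\uparrow$ is strictly positive, and every momentum $\mathbf q$ at which pairs are condensed obeys

$$
\left|\frac{q_z}{2m}-\lambda\frac{\delta n}{n}\right|\le (c+c_\Psi)\sqrt{\frac{\rho_n}{\rho}} .\tag{1}
$$

Here $\rho=mn$, and $\rho_n$ is Landau's normal density, that is, the mass density dragged along by moving walls. The velocities $c$ and $c_\Psi$ are finite and are defined in Sec. II B. Similar inequalities hold for $q_x$ and $q_y$. If there is no normal component, they leave a single possibility,

$$
\mathbf q=2m\lambda\,\frac{\delta n}{n}\,\mathbf e_z\neq0 .\tag{2}
$$

BCS and LO order are then both excluded, whatever the interaction strength.

The physical picture is simple. The velocity of an atom along $z$ is $p_z/m+\lambda\sigma_z$. No current flows in equilibrium, so a polarized gas must carry the momentum density $m\lambda\,\delta n$. The polarization cannot vanish, because Rashba coupling prevents the ground state from being a spin singlet. Finally, if there is no normal fluid, the momentum can only reside in the condensate, which carries $nq/2$.

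Parts of this picture are known. The absence of current is Bloch's theorem [14], discussed for FF and helical states in Ref. [15]. The momentum $nq/2$ of a superfluid at zero temperature follows from phase-only effective theories [16], and Tada has computed the deviation from it in Bogoliubov-de Gennes theory [17]. Thermodynamic relations between the pair momentum and current-induced responses are given in Ref. [18]. Our method descends from the Bogoliubov inequality as used by Wagner, Hohenberg and Mermin [19], combined with the algebra of local currents [20]. To our knowledge, Eq. (1), the lower bound on $\delta n$, and the resulting exclusion of BCS and LO order beyond mean field are new.

We do not prove that a particular gas forms a pair condensate, or that its $\rho_n$ vanishes at zero temperature. Equation (1) holds whenever there is a condensate. Equation (2) needs $\rho_n=0$, which is the usual property of a superfluid ground state without a Fermi surface of quasiparticles.

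Section II defines the model and the response functions. Section III derives Eqs. (1) and (2) and then discusses finite temperatures and the molecular limit. Section IV contains our conclusions, and Appendix A collects the commutators that we use.

## II. MODEL HAMILTONIAN

We consider spin-1/2 fermions in a periodic cubic box of volume $V=L^3$, and set $\hbar=k_B=1$. With the axes of Ref. [6], the Hamiltonian is

$$
H=\sum_i\left[\frac{\mathbf p^2}{2m}+\lambda(\sigma_xp_x+\sigma_zp_z)+h\sigma_z\right]_i+\sum_{i<j}U(\mathbf r_{ij}).\tag{3}
$$

The potential $U$ is smooth, spherically symmetric, spin independent and of finite range. The contact interaction of Ref. [6] is the short-range idealization of such a potential.

We place no condition on the strength or scattering length of $U$ other than superstability [21]. This means that $\sum_{i<j}U\ge a\sum_\alpha N_\alpha^2-bN$ for some constants $a>0$ and $b$, where $N_\alpha$ counts the atoms in cell $\alpha$ of a fixed grid. We use it through its standard consequence that the kinetic energy and $\sum_\alpha\langle N_\alpha^2\rangle$ are $O(V)$ in equilibrium.

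### A. Equilibrium states and pair condensates

Let $g$ and $g'$ be smooth spinor functions of compact support, and let $\psi(g_{\mathbf r})=\sum_\sigma\int d\mathbf r'\,g_\sigma^*(\mathbf r'-\mathbf r)\psi_\sigma(\mathbf r')$. We define a local pair field and its Fourier components by

$$
\Psi(\mathbf r)=\psi(g_{\mathbf r})\psi(g'_{\mathbf r}),\qquad X_{\mathbf q}=\int d\mathbf r\,e^{-i\mathbf q\cdot\mathbf r}\,\Psi(\mathbf r).\tag{4}
$$

The operator $\Psi(\mathbf r)$ is bounded, and it may describe singlet or triplet pairs.

Broken symmetry is treated with Bogoliubov's quasi-averages. We take the Gibbs state, at any $T\ge0$, of

$$
\mathcal H=H-\mu N-\nu\int d\mathbf r\,\left[\eta^*(\mathbf r)\Psi(\mathbf r)+\mathrm{H.c.}\right].\tag{5}
$$

The profile $\eta$ is arbitrary, with $|\eta|\le1$. We let $L\to\infty$ and then $\nu\to0$, passing to subsequences if necessary. Long-wavelength limits are always taken afterwards.

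Pairs are condensed at momentum $\mathbf q$ if $\Psi_{\mathbf q}=\lim\langle X_{\mathbf q}\rangle/V\neq0$. This definition covers BCS, FF and LO states alike.

For a one-body operator $o$ we write $\overline{o}=\langle\sum_io_i\rangle/V$. Thus $\delta n=-\overline{\sigma_z}$, and the momentum density is $\boldsymbol{\mathcal P}=\overline{\mathbf p}$.

### B. Response functions

Let $E_a$ be the eigenvalues of $\mathcal H$ and $w_a$ their Gibbs weights. The static susceptibility and the energy-weighted sum of an operator $A$ are

$$
\Pi[A]=\frac1V\sum_{ab}|A_{ab}|^2\,\frac{w_b-w_a}{E_a-E_b},\tag{6}
$$

$$
M[A]=\frac1V\sum_{ab}|A_{ab}|^2(w_b-w_a)(E_a-E_b)=\frac1V\left\langle[A^\dagger,[\mathcal H,A]]\right\rangle .\tag{7}
$$

Every term is nonnegative. For $E_a=E_b$, the fraction in Eq. (6) means $w_a/T$, and such terms may be omitted at $T=0$. We denote by $M_<[A]$ the part of Eq. (7) with $|E_a-E_b|\le\omega_0$.

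Now split the sum $\langle[B^\dagger,A]\rangle=\sum_{ab}B_{ab}^*A_{ab}(w_b-w_a)$ at $|E_a-E_b|=\omega_0$. In the high-frequency part, $|w_b-w_a|\le(w_b-w_a)(E_a-E_b)/\omega_0$. Applying the Schwarz inequality to each part gives a Bogoliubov inequality with a frequency cutoff,

$$
\frac1V\left|\langle[B^\dagger,A]\rangle\right|\le\sqrt{\Pi[B]\,M_<[A]}+\frac{\sqrt{M[B]\,M[A]}}{\omega_0}.\tag{8}
$$

We shall use three density operators modulated along $y$,

$$
n_k=\sum_ie^{-iky_i},\qquad A_k=\frac12\sum_i\{p_{y,i},e^{-iky_i}\},\qquad B_k=\sum_i(p_{z,i}-u)\,e^{-iky_i},\tag{9}
$$

where $u$ is a real parameter. The normal density for flow along $z$ is

$$
\rho_n=\inf_u\rho_n(u),\qquad \rho_n(u)=\limsup_{k\to0}\Pi[B_k].\tag{10}
$$

This is the standard transverse momentum response [22]. The infimum over $u$ removes the part of the response that comes from a change of density, which can be nonzero because $h$ breaks time reversal. The definition makes no reference to the condensate. The normal densities for flow along $x$ and $y$ are defined in the same way, with modulation along $y$ and $x$, respectively. We call a state *fully superfluid* if all three vanish.

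In quasiparticle theory, Eq. (10) gives Landau's formula. It vanishes at $T=0$ when the excitations are phonons together with fermions that are gapped or have only point or line nodes. It should be distinguished from $m(n-n_s)$, where $n_s$ measures the phase stiffness. With spin-orbit coupling, the latter quantity is nonzero even at $T=0$ [23,24].

The two velocities in Eq. (1) are defined by

$$
\rho c^2=\lim_{\omega_0\to0}\limsup_{k\to0}\frac{M_<[A_k]}{k^2},\qquad
\frac{4m}{n}|\Psi_{\mathbf q}|^2c_\Psi^2=\lim_{\omega_0\to0}\limsup_{k\to0}M_<[X_{\mathbf q+k\mathbf e_y}].\tag{11}
$$

They are finite, because Appendix A shows that

$$
M[A_k]=O(k^2),\qquad M[B_k]=O(k^2),\qquad M[X_{\mathbf q+k\mathbf e_y}]=O(1).\tag{12}
$$

To interpret them, note that $[H,n_k]=-kA_k/m$ and $M[n_k]=nk^2/m$. Hence $c^2$ is the squared phase velocity of the low-energy density excitations, weighted by their share of the $f$-sum rule. Likewise, $c_\Psi$ characterizes the fluctuations of the pair field. If a single phonon dominates at low energy, both reduce to the speed of sound along $y$. Our proof uses only their finiteness.

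## III. RESULTS AND DISCUSSIONS

We obtain Eq. (1) in two steps. We first determine the momentum density and show that it is nonzero. We then show that it fixes the momentum of the condensate.

### A. Momentum and polarization

Every equilibrium state satisfies

$$
\boldsymbol{\mathcal P}=m\lambda\,\delta n\,\mathbf e_z,\qquad
\delta n\ \ge\ \frac{(nm\lambda)^2\,h}{32\,(\lambda K_3+K_U+hK_2)} .\tag{13}
$$

The constants are expectation values in that state:

$$
K_s=\overline{(p_x^2+p_z^2)^{s/2}},\qquad
K_U=\sup_{\mathbf d}\frac1V\Big\langle\sum_{i\ne j}\|\nabla\nabla U(\mathbf r_{ij}+\mathbf d)\|\Big\rangle .\tag{14}
$$

Superstability makes $K_2$ finite. It also makes $K_U$ finite, since $K_U\le\mathrm{const}\times\sum_\alpha\langle N_\alpha^2\rangle/V$ by the Schwarz inequality. We shall see that $\delta n>0$ even if $K_3$ is infinite.

The proof uses the Gibbs variational principle. A number-conserving unitary or antiunitary transformation of the state preserves its entropy and changes the source term by at most $O(\nu V)$. In the limit of Sec. II A, the change $\delta e$ of $\langle H\rangle/V$ under such a transformation therefore satisfies $\delta e\ge0$. We apply this three times.

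*(i) A boost.* For $\exp(i\kappa\sum_iz_i)$ we find

$$
\delta e=\kappa\left(\mathcal P_z/m-\lambda\,\delta n\right)+n\kappa^2/2m .
$$

The allowed values of $\kappa$ become dense as $L\to\infty$, so the linear term must vanish. This is Bloch's theorem, $\mathcal P_z=m\lambda\,\delta n$.

Boosts along the other axes give $\mathcal P_y=0$ and $\mathcal P_x=-m\lambda\overline{\sigma_x}$. In the thermodynamic limit, the grand potential is unchanged when the field is rotated by an angle $\varphi$ in the $x$-$z$ plane. Using our state as a trial state for the rotated field gives $\overline{\sigma_x}\sin\varphi+\overline{\sigma_z}(\cos\varphi-1)\ge0$ for both signs of $\varphi$. Hence $\overline{\sigma_x}=0$, which proves the first part of Eq. (13).

*(ii) A spin twist.* The transformation $\exp[i\sum_i(\kappa z_i+\varphi)\sigma_{z,i}]$ leaves the interaction and the Zeeman term unchanged. It shifts $p_z$ by $\kappa\sigma_z$ and rotates $\sigma_x$ about the $z$ axis. Averaging over $\varphi=0$ and $\pi/2$ removes the term $\lambda\sigma_xp_x$. For $\kappa\to-m\lambda$ we obtain

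$$
\delta e=-\lambda\,\overline{\sigma_xp_x+\sigma_zp_z}-nm\lambda^2/2 .
$$

Therefore

$$
\gamma\equiv-\tfrac12\,\overline{\sigma_xp_x+\sigma_zp_z}\ \ge\ nm\lambda/4 .\tag{15}
$$

*(iii) A spin-dependent translation.* We first average the state over the group generated by time reversal and the quarter turn of space and spin about the $y$ axis. These operations leave $H$ invariant except for the Zeeman term, which averages to zero. The energy density thus rises by exactly $h\,\delta n$. In the averaged state, $\overline{\sigma_xp_x}=-\gamma$, and all operators that are odd under time reversal have zero expectation value.

We then apply $\exp(\frac i2\epsilon\sum_i\sigma_{y,i}p_{x,i})$ with $\epsilon>0$. With $\theta=\epsilon p_x$, this acts as

$$
\sigma_z\to\sigma_z\cos\theta+\sigma_x\sin\theta,\qquad
\sigma_x\to\sigma_x\cos\theta-\sigma_z\sin\theta,\qquad
x\to x-\epsilon\sigma_y/2 .
$$

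The kinetic energy is unchanged. After the terms odd under time reversal are dropped, the other contributions are as follows.

- The Zeeman energy becomes $h\,\overline{\sigma_x\sin\theta}$. This is at most $-\epsilon h\gamma+\epsilon^2hK_2/2$, because $|\sin\theta-\theta|\le\theta^2/2$.
- The Rashba energy changes by $\lambda\,\overline{(\cos\theta-1)(\sigma_xp_x+\sigma_zp_z)}$, which is at most $\epsilon^2\lambda K_3/2$.
- The potential becomes $U(\mathbf r_{ij}-\epsilon s_{ij}\mathbf e_x)$, where $s_{ij}=(\sigma_{y,i}-\sigma_{y,j})/2$ has eigenvalues $0$ and $\pm1$. The term linear in $\epsilon$ is odd under time reversal, and Taylor's formula bounds the remainder by $\epsilon^2K_U/2$.

The condition $\delta e\ge0$ holds for each element of the group and hence for the average. It gives

$$
h\,\delta n\ \ge\ \epsilon h\gamma-\frac{\epsilon^2}{2}\left(\lambda K_3+K_U+hK_2\right).\tag{16}
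$$

Optimizing over $\epsilon$ and using Eq. (15) proves the second part of Eq. (13).

Suppose now that $K_3=\infty$. The function $|\mathbf p|(1-\cos\epsilon p_x)/\epsilon$ is bounded by $\mathbf p^2$ and tends to zero with $\epsilon$. The limiting momentum distribution has a finite second moment, so by dominated convergence the change in Rashba energy is $o(\epsilon)$. Then $h\,\delta n\ge\epsilon h\gamma-o(\epsilon)$, and $\delta n$ is again strictly positive.

### B. The pairing momentum

We now prove that, for every real $u$,

$$
\left|\frac{\mathcal P_z}{\rho}-\frac um\right|\le c\sqrt{\frac{\rho_n(u)}{\rho}},\qquad
\left|\frac{q_z}{2m}-\frac um\right|\le c_\Psi\sqrt{\frac{\rho_n(u)}{\rho}} .\tag{17}
$$

The second inequality holds for each $\mathbf q$ with $\Psi_{\mathbf q}\ne0$.

For the first inequality, we use $[e^{iky},p_y]=-ke^{iky}$ to obtain the exact commutator

$$
\frac1V\langle[B_k^\dagger,A_k]\rangle=-k\,(\mathcal P_z-nu).\tag{18}
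$$

We insert this in Eq. (8) and divide by $|k|$. By Eq. (12), the high-frequency term is then $O(k/\omega_0)$. Letting $k\to0$ and afterwards $\omega_0\to0$ gives $|\mathcal P_z-nu|\le c\sqrt{\rho\,\rho_n(u)}$, as required.

For the second inequality, we start from

$$
[\psi(g_{\mathbf r}),B_k^\dagger]=\sum_\sigma\int d\mathbf r'\,g^*_\sigma(\mathbf r'-\mathbf r)\,e^{iky'}(-i\partial_{z'}-u)\psi_\sigma(\mathbf r').
$$

Since $g$ is smooth and has compact support, replacing $e^{iky'}$ by $e^{iky}$ makes an error $O(k)$ in operator norm. The product rule then gives

$$
[\Psi(\mathbf r),B_k^\dagger]=e^{iky}(-i\partial_z-2u)\Psi(\mathbf r)+O(k).
$$

After a Fourier transform and an integration by parts,

$$
\frac1V\langle[X_{\mathbf q+k\mathbf e_y},B_k^\dagger]\rangle=(q_z-2u)\,\Psi_{\mathbf q}+O(k).\tag{19}
$$

We apply Eq. (8) with $A=X_{\mathbf q+k\mathbf e_y}$. The high-frequency term is again $O(k/\omega_0)$. The same limits give $|q_z-2u|\le2c_\Psi\sqrt{m\rho_n(u)/n}$, which completes the proof of Eq. (17).

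Adding the two inequalities, inserting $\mathcal P_z/\rho=\lambda\,\delta n/n$, and taking the infimum over $u$ yields Eq. (1). The same argument compares $q_x$ and $q_y$ with $\mathcal P_x=\mathcal P_y=0$. In a fully superfluid state, every condensate component therefore has the momentum (2), and

$$
0<q\le2m\lambda,\qquad q\ \ge\ \frac{n\,m^3\lambda^3\,h}{16\,(\lambda K_3+K_U+hK_2)} .\tag{20}
$$

The field need not be weak for this conclusion. For the coupling $\lambda k_F/E_F=1$ used in Ref. [6], Eq. (2) reads simply $q/k_F=\delta n/n$.

The exclusion of BCS order survives a small normal component. By Eq. (1), a condensate with $q_z\le0$ requires

$$
\frac{\rho_n}{\rho}\ \ge\ \left[\frac{\lambda\,\delta n}{n\,(c+c_\Psi)}\right]^2 .\tag{21}
$$

Conversely, a violation of Eq. (2) at $T=0$ proves that a normal component is present.

It is instructive to compare with Bogoliubov-de Gennes theory, which has four quasiparticle branches $E_{\mathbf kl}$. Let $f$ be the Fermi function, and let $N_{\mathbf p}$ be the momentum occupation summed over spin. The trace of the Nambu density matrix gives $N_{\mathbf q/2+\mathbf k}-N_{\mathbf q/2-\mathbf k}=\sum_lf(E_{\mathbf kl})-2$. Together with Bloch's theorem, this yields

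$$
m\lambda\,\delta n-\frac{nq}2=\frac1{2V}\sum_{\mathbf k}k_z\Big[\sum_lf(E_{\mathbf kl})-2\Big],\tag{22}
$$

which is the counting of Ref. [17]. At $T=0$, the right-hand side vanishes unless quasiparticle Fermi surfaces appear, as they do in the gapless FF phase [7]. Mean-field theory thus agrees with Eq. (2). Our result shows that fluctuations can change $q$ and $\delta n$, but not their ratio at given density, as long as the gas is fully superfluid.

### C. Temperature dependence of the FF superfluid

At fixed $T>0$, Eq. (1) loses its force as $h\to0$, because $\delta n$ vanishes while $\rho_n$ does not. A sharper statement follows if we add the usual assumptions of two-fluid theory, which were not needed above. We assume that the equilibrium state lies on a plane-wave branch $q(h)$ that is differentiable at fixed $n$ and $T$. We also assume that the transverse susceptibilities at $k\to0$ equal the thermodynamic derivatives at fixed $q$.

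Let $(A,B)$ denote these susceptibilities at fixed density. They form a positive semidefinite symmetric form. We need the operators

$$
S=\sum_i\sigma_{z,i},\qquad \tilde P=\sum_i\left(p_{z,i}-\frac q2\right),\qquad J=\sum_i\left(\frac{p_{z,i}}m+\lambda\sigma_{z,i}\right).
$$

In this notation $\rho_n=(\tilde P,\tilde P)$, and the phase stiffness is given by $n_s=n-m(J,J)$.

We gauge away the phase of the condensate. A change of $h$ and $q$ then adds the perturbation $Y=S\,dh+J\,dq/2$, and linear response gives

$$
d\,\delta n=(S,Y),\qquad d\left(m\lambda\,\delta n-\frac{nq}2\right)=-(\tilde P,Y),\qquad \frac{n\,dq}{2m}=(J,Y).\tag{23}
$$

The last equation states that the current remains zero. It follows that $(Y,Y)=dh\,d\,\delta n+n\,dq^2/4m$. With $\chi=d\,\delta n/dh$ and $q'=dq/dh$, the Schwarz inequality for $(\tilde P,Y)$ becomes

$$
\left(m\lambda\chi-\frac{nq'}2\right)^2\le\rho_n\left(\chi+\frac{nq'^2}{4m}\right).\tag{24}
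$$

If $q'\le0$, the left-hand side is at least $m^2\lambda^2\chi^2+n^2q'^2/4$. Hence

$$
\frac{dq}{dh}>0\qquad\text{whenever}\qquad\frac{\rho_n}{\rho}<\min\left(1,\ \frac{m\lambda^2\chi}{n}\right).\tag{25}
$$

Unlike Eq. (21), this threshold does not shrink as $h\to0$. Indeed, Eq. (13) bounds the zero-field susceptibility below by $(nm\lambda)^2/[32(\lambda K_3+K_U)]$. Suppose that $K_3$ stays bounded and that the zero-field gas is a $q=0$ superfluid whose $\rho_n$ tends to zero with $T$. An arbitrarily weak field then turns it into an FF superfluid at all sufficiently low temperatures.

The pairing momentum can also be expressed through the stiffness. The last of Eqs. (23) gives $n_sq'=2m(J,S)$. At fixed density we have $m\lambda(J,S)=m(J,J)-(J,\tilde P)$. The Schwarz inequality then yields

$$
\frac{dq}{dh}=\frac2\lambda\left(\frac n{n_s}-1\right)(1+\vartheta),\qquad|\vartheta|\le\sqrt{\frac{\rho_n}{m(n-n_s)}} .\tag{26}
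$$

For $\rho_n=0$, Eqs. (24) and (26) combine to $n/n_s=1+m\lambda^2\chi/n$. This has the same form as the relation found by Zhang and co-workers for a Raman-coupled Bose gas [24].

### D. FF superfluid in the molecular limit

The two-body problem provides an independent check. A Zeeman field acts like a flow in a spin-orbit coupled gas [10]: the substitution $p_z\to p_z-h/\lambda$ turns $H$ into $H|_{h=0}-(h/m\lambda)\sum_ip_{z,i}$, up to a constant. For a molecule of in-plane effective mass $m_B$ in a weak field, we minimize $Q^2/2m_B-hQ/m\lambda$ and shift back to obtain

$$
q=Q-\frac{2h}\lambda=\frac{2h}{\lambda}\left(\frac{m_B}{2m}-1\right).\tag{27}
$$

This is Eq. (26) with $\vartheta=0$ and the stiffness $n_s/n=2m/m_B$ of a dilute molecular condensate.

The mass $m_B$ is known for contact interactions [25]. At resonance $m_B\simeq2.4m$, so that $q\simeq0.4h/\lambda$. For a deep molecule of binding energy $E_b$, one has $m_B/2m\simeq1+m^2\lambda^4/4E_b^2$, and so $q\simeq m^2\lambda^3h/2E_b^2$. This has the same $\lambda^3h$ dependence as the general lower bound (20).

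## IV. CONCLUSIONS

We have shown that the FF character of a Rashba superfluid in an in-plane field does not depend on mean-field theory. In every equilibrium state the polarization is nonzero, and it fixes the momentum of any pair condensate up to an error of order $\sqrt{\rho_n}$. A fully superfluid pair condensate is a single plane wave with $q=2m\lambda\,\delta n/n$.

For such states, this extends the result of Hu and Liu [6] in three ways. It includes all fluctuations, it excludes LO and crystalline order as well as BCS order, and it gives the pairing momentum in terms of a measurable population imbalance. The derivation of Eq. (1) also applies to Raman-induced spin-orbit coupling, although our lower bound on $\delta n$ uses the Rashba symmetry.

Two limitations remain. When the normal component is large, as it is near the transition temperature or deep in the gapless phase, our inequalities hold but need not exclude $q=0$. In addition, we have not shown that $c$, $c_\Psi$ and the constants in Eq. (13) stay bounded as the range of the potential is sent to zero. Equation (2) contains none of these constants and has the same form at every range.

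## APPENDIX A: DOUBLE COMMUTATORS

Here we prove Eq. (12). Commuting $A_k$ or $B_k$ with a smeared field only replaces $g$ by another smooth function with the same support. The source term in Eq. (5) therefore contributes $O(\nu)$ to each double commutator and drops out as $\nu\to0$. The Rashba and Zeeman terms contain neither $p_y$ nor any coordinate, so they commute with $A_k$ and $B_k$. The kinetic and interaction terms give

$$
M[A_k]=\frac{3k^2}{m}\overline{p_y^2}+\frac{nk^4}{4m}+\frac4V\Big\langle\sum_{i<j}\sin^2\frac{ky_{ij}}2\;\partial_y^2U(\mathbf r_{ij})\Big\rangle,\tag{A1}
$$

$$
M[B_k]=\frac{k^2}{m}\overline{(p_z-u)^2}+\frac4V\Big\langle\sum_{i<j}\sin^2\frac{ky_{ij}}2\;\partial_z^2U(\mathbf r_{ij})\Big\rangle .\tag{A2}
$$

Equation (A1) is Puff's third-moment sum rule [26]. Both expressions are $O(k^2)$, because $U$ has finite range and $\overline{\mathbf p^2}$ and $K_U$ are finite.

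For flow along $y$ with modulation along $x$, the axes are relabeled. The Rashba term then adds $2\lambda k^2\,\overline{\sigma_xp_x}$ to Eq. (A1) and nothing to Eq. (A2). The estimates are unchanged.

For the pair field we have

$$
M[X_{\mathbf Q}]=\frac1V\int d\mathbf r\,d\mathbf r'\,e^{i\mathbf Q\cdot(\mathbf r-\mathbf r')}\left\langle[\Psi^\dagger(\mathbf r),[\mathcal H,\Psi(\mathbf r')]]\right\rangle .\tag{A3}
$$

The commutator of $\psi(g)$ with the one-body part of $\mathcal H$ is another smeared field, and is bounded. Its commutator with the interaction is

$$
\sum_\sigma\int d\mathbf r_1\,d\mathbf r_2\;g^*_\sigma(\mathbf r_1)\,U(\mathbf r_{12})\,\hat n(\mathbf r_2)\,\psi_\sigma(\mathbf r_1).
$$

Here $\mathbf r_2$ is confined to a bounded neighborhood $\Lambda$ of the support of $g$. We insert the Fourier representation of $U$, which is absolutely convergent because $U$ is smooth. Each term is then a bounded smeared field multiplied by a Fourier component of the density in $\Lambda$, and that component is bounded by the atom number $N_\Lambda$.

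The integrand of Eq. (A3) therefore vanishes when $|\mathbf r-\mathbf r'|$ exceeds a fixed distance. Otherwise it is bounded by a constant times $\langle N_{\Lambda'}+1\rangle$, where $\Lambda'$ is a region of fixed size around $\mathbf r$. Averaging over $\mathbf r$ gives $M[X_{\mathbf Q}]\le\mathrm{const}\times(1+n)$, uniformly in $\mathbf Q$ and $L$.
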